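\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}

\begin{document}

\title{Nonconsecutive exceptional surgeries on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teragaito conjectured that the integral exceptional slopes of a hyperbolic knot in $S^3$ are consecutive, as they are for Montesinos knots and alternating knots. We show that this is false. There are infinitely many hyperbolic knots whose only nontrivial exceptional slopes are two integers $n-1$ and $n+1$. Both surgeries are toroidal. The same knots disprove a conjecture of Ichihara and Mattman. The proof does not use a computer.
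\end{abstract}

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, and write $K(r)$ for the result of $r$ surgery on $K$. We call a slope $r\neq 1/0$ {\it exceptional\/} if $K(r)$ is not hyperbolic. A basic problem is to say which sets of slopes can be the exceptional set of a knot.

Lackenby and Meyerhoff [LM] gave sharp bounds for the size of this set and for the distance between two of its members. Much of what is expected about its shape comes from families in which it has been computed. Brittenham and Wu [BW] treated 2-bridge knots. For Montesinos knots, Wu classified the toroidal surgeries in [Wu1], and in [Wu2] he proved a finiteness theorem for the Seifert fibered ones and proposed a complete list. That classification was finished by Meier [Me] and by Ichihara and Masai [IMs], who also settled the case of alternating knots. Dunfield [Du] found the exceptional slopes of the 1267 knots whose complements need at most nine ideal tetrahedra.

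In these families the integral exceptional slopes come in an unbroken run. They are $16,\dots,20$ for the $(-2,3,7)$ pretzel knot, $0,1,2$ for the $(-3,3,3)$ pretzel knot, and $-6,-5,-4$ for the Montesinos knot $K(-2/3,\,1/3,\,2/5)$. In each of these examples the two ends are toroidal, and the slopes between them are Seifert fibered slopes from the table in [Wu2]. Teragaito conjectured that the integral exceptional slopes of every hyperbolic knot are consecutive; see [IMt, Section 1]. Ichihara and Mattman [IMt, Conjecture 2] proposed a stronger statement, which locates the run between two boundary slopes. They proved it for alternating knots, for Montesinos knots, and for knots of at most seven tetrahedra.

We will show that both conjectures are false. {\it There are infinitely many hyperbolic knots in $S^3$ whose set of exceptional slopes is exactly $\{n-1,\,n+1\}$ for some integer $n$.} See Theorem 4.1 below, which also describes the two exceptional surgeries.

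Each of our knots has a diagram with one crossing on a pair of pants $P$. The two checkerboard surfaces of this diagram have slopes $n-1$ and $n+1$. If each boundary curve of $P$ wraps at least twice around a solid torus, both surfaces give rise to tori in the surgered manifolds. Surgery along the middle slope $n$ only twists along the boundary curves of $P$, as was shown by Ni [Ni], and we choose $P$ so that the twisted manifold is hyperbolic.

This calls for a pair of pants in a hyperbolic link exterior with three nonintegral, nonmeridional boundary slopes. Eudave-Mu\~noz and Ozawa [EO] conjectured that there is no such surface, but Valdez-S\'anchez [VS] recently found examples, in links having an Eudave-Mu\~noz knot as a component. We need precise control of the geometry, so in Section 2 we construct surfaces of this kind directly from the minimally twisted 5-chain link. The relation between that link and the Eudave-Mu\~noz knots goes back to Gordon and Luecke [GL]. Section 3 studies the knot with one crossing, and Section 4 puts the two pieces together.

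\section{A pair of pants in a link exterior}

Our tool for proving hyperbolicity is the following result of Agol [Ag] and Lackenby [La1], combined with geometrization.

\bigskip

\noindent {\bf The 6-Theorem} \quad {\em Choose disjoint embedded cusp neighborhoods in an orientable hyperbolic 3-manifold of finite volume. If some or all of the cusps are filled along slopes of length greater than $6$, the result is hyperbolic.}

\bigskip

Since the neighborhoods can be shrunk slightly, it is enough that their interiors be embedded and disjoint. We also use a theorem of Adams [Ad]: an incompressible, properly embedded thrice-punctured sphere in such a manifold is isotopic to a totally geodesic one. Any two totally geodesic thrice-punctured spheres are isometric, so one can cut and paste hyperbolic structures along them.

Suppose a hyperbolic manifold, possibly with totally geodesic boundary, is glued from regular ideal tetrahedra and octahedra. A cusp neighborhood has {\it size\/} $s$ if its cross section is tiled by triangles and squares of side $s$. Lengths of slopes are proportional to the size.

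\begin{lemma} Suppose that the sizes at the two ends of each edge have product at most $1$. Suppose also that the size is less than $\sqrt3$ at each vertex of a tetrahedron, and less than $\sqrt2$ at each vertex of an octahedron. Then the cusp neighborhoods have embedded disjoint interiors, and the horoball at a vertex of a polyhedron meets only the faces incident to that vertex.
\end{lemma}

\proof Put the vertex at $\infty$, above a triangle or square of side 1. A horoball of size $s$ at this vertex has height $1/s$. A horoball of size $s'$ has diameter $s'$ at an adjacent vertex, and diameter $s'/2$ at the opposite vertex of an octahedron. The faces not incident to $\infty$ lie on hemispheres of radius $1/\sqrt3$ for the tetrahedron and $1/2$ for the octahedron. The lemma follows. \qed

\medskip

Let $abc$ be an equilateral triangle in the horizontal plane of $S^3=\mathbb R^3\cup\infty$, centered at the origin. Let $u$ and $v$ be points of the vertical axis above and below it. Join these five points in pairs by straight edges, except that $uv$ runs along the axis through $\infty$. This graph is the 1-skeleton of $S^3$, regarded as the boundary of a 4-simplex. Remove a small open ball about each vertex, and let $M$ be the double cover of the remainder, branched along the ten edges.

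Three tetrahedra meet at each edge downstairs, hence six upstairs. Thus the interior of $M$ is a hyperbolic manifold made of ten regular ideal tetrahedra. It is the complement of the minimally twisted 5-chain link; see [DT, MPR]. We name its cusps $a,b,c,u,v$. Every edge joins two different cusps.

The triangle $abc$ lifts to a totally geodesic pair of pants $P\subset M$, with one boundary curve $\bdd_x$ on each of the cusps $x=a,b,c$. We call these curves the {\it cuffs\/} of $P$, and the three edges in $P$ its {\it seams}. Each cusp torus is the double cover of the boundary of a regular tetrahedron, branched at the vertices. At size 1 it is therefore the quotient of the plane by the lattice generated by
$$(2,0)\quad\mbox{and}\quad(1,\sqrt3).$$
For $x=a,b,c$ we choose coordinates so that $\bdd_x=(2,0)$. A slope with second coordinate $m\sqrt3$ then crosses the cuff $|m|$ times.

\begin{lemma} Let $q$ be odd, and put
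$$\mu_a=(0,2\sqrt3),\qquad \mu_b=(1,q\sqrt3),\qquad \mu_c=(0,2\sqrt3).$$
There are slopes $\mu_u$ and $\mu_v$, both as long as we please, such that $M(\mu_a,\mu_b,\mu_c,\mu_u,\mu_v)=S^3$.
\end{lemma}

\proof We use the Montesinos trick. A Dehn filling of $M$ corresponds to putting a rational tangle in a vertex ball. Its strings are parallel to two disjoint arcs on the boundary sphere which lift to the filling slope.

The sphere about $a$ is the boundary of a tetrahedron with vertices labeled $b,c,u,v$. The slope $\mu_a$ is the lift of the arc from $u$ to $v$ through the midpoint of $bc$. It is also the lift of the arc from $b$ to $c$ through the midpoint of $uv$. So this filling joins the edge $ba$ to $ac$, and joins $ua$ to $av$ by a string passing {\it inside\/} the triangle $abc$. The same happens at $c$.

We are left with a graph on the vertices $b,u,v$. It consists of a loop at $b$ going once around the axis, the edges $ub$, $bv$, $uv$, and two strings from $u$ to $v$ which pass through the loop. Move these two strings, each in its own vertical half plane, until they are close to the axis. Let $B$ be a thin ball around the segment of the axis from $u$ to $v$, containing the two strings and the balls about $u$ and $v$. The sphere $\bdd B$ meets the graph in four points. It lifts to a torus which cuts $M(\mu_a,\mu_c)$ into a piece $W_1$ containing the cusp $b$ and a piece $W_2$ containing the cusps $u$ and $v$.

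Fill the ball about $b$ by joining $ub$ to $ba$ and $cb$ to $bv$, along two opposite edges of its boundary tetrahedron. This is one of the slopes $(1,\pm\sqrt3)$. Outside $B$ there are now two strings. One lies on the axis. The other descends in a spiral around $B$, and horizontal segments show that it is parallel into $\bdd B$ in the complement of the first. The tangle is rational, so this filling of $W_1$ is a solid torus.

The edges $ub$ and $bv$ are two sides of a rectangle in the vertical half plane through $b$. This rectangle lifts to an annulus joining the two boundary tori of $W_1$, with slope $(0,2\sqrt3)$ on the cusp $b$. That slope has distance 1 from $(1,\pm\sqrt3)$, so twisting along the annulus carries $(1,\pm\sqrt3)$ to $(1,q\sqrt3)$ for any odd $q$. Hence $W_1(\mu_b)$ is a solid torus.

Inside $B$ we have the usual picture of a sum of two tangles, placed at $u$ and $v$. Putting an integral tangle at $u$ turns the rest of $B$ into a product between $\bdd B$ and the sphere about $v$. Thus $W_2(\mu_u)=T^2\times I$ for infinitely many slopes $\mu_u$. For each of them $M(\mu_a,\mu_b,\mu_c,\mu_u)$ is a solid torus, and any of its infinitely many longitudes can serve as $\mu_v$. \qed

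\section{A knot with one crossing}

Let $H=P\times[0,1]$. Denote its bottom and top by $P_-$ and $P_+$, and put $A_x=\bdd_x\times[0,1]$. Draw $P$ as a disk bounded by $\bdd_a$, with two holes bounded by $\bdd_b$ and $\bdd_c$. Let $K\subset H$ be a knot whose diagram on $P$ is a figure eight curve, with a single crossing and with one lobe around each hole. Write $\mu$ for the meridian of $K$, and $H(r)$ for the result of $r$ surgery on $K$ in $H$.

The diagram has two checkerboard surfaces. The first, $\Sigma_0$, consists of collars of $\bdd_b$ and $\bdd_c$ joined by a half twisted band. It is a pair of pants bounded by $K$, $\bdd_b$ and $\bdd_c$. The second, $\Sigma_2$, consists of a collar of $\bdd_a$ and a half twisted band running between the two holes. It is a once-punctured M\"obius band bounded by $K$ and $\bdd_a$. Their slopes on $K$ differ from the blackboard framing by one meridian, in opposite directions. So we may orient $\mu$ and write
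$$\rho_k=\rho_0+k\mu,$$
where $\rho_0$ is the slope of $\Sigma_0$, $\rho_1$ is the blackboard framing, and $\rho_2$ is the slope of $\Sigma_2$.

In $H(\rho_0)$ the surface $\Sigma_0$ caps off to an annulus $\hat\Sigma_0$, and in $H(\rho_2)$ the surface $\Sigma_2$ caps off to a M\"obius band $\hat\Sigma_2$. Define
$$Q_0=H(\rho_0)-\Int N(\hat\Sigma_0\cup A_b\cup A_c),\qquad Q_1=H(\rho_1),$$
$$Q_2=H(\rho_2)-\Int N(\hat\Sigma_2\cup A_a).$$
The boundary of $Q_k$ is made of $P_-$, $P_+$ (slightly shrunk if necessary) and three annuli. We call $Q_k$ a {\it product\/} if it is homeomorphic to $P\times I$ with ends $P_\pm$.

Suppose $Q_k$ is a product whose annuli join each cuff of $P_-$ to the cuff of $P_+$ with the same name. For each seam $e$ there is then a disk in $Q_k$ which meets $P_\pm$ in the two copies of $e$ and crosses two of the annuli in one arc each. The three disks can be taken disjoint. If $A_x\subset\bdd Q_k$, the arcs on $A_x$ differ from the vertical arcs of $H$ by some number $t_x$ of copies of $\bdd_x$. We call $t_x$ the {\it twisting\/} at $x$.

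Part (2) of the next lemma is contained in [Ni]. We include a proof.

\begin{lemma} (1) $Q_0$ is a product. One of its annuli is $A_a$, and each of the other two joins the cuff $\bdd_b$ of one end to the cuff $\bdd_c$ of the other.

(2) $Q_1$ is a product, with $|t_a|=1$ and $|t_c|=2$.

(3) $Q_2$ is a product which does not permute the cuffs, with $|t_c|=1$.

(4) Identifying $P_-$ with $P_+$ in $H(\rho_{-1})$ gives the exterior of the $(2,2,2)$ pretzel link.
\end{lemma}

\proof Let $k=0$ or $2$, and let $U\subset H$ be a regular neighborhood of the union of $\Sigma_k$ and the annuli $A_x$ that it meets. Move $K$ to the frontier of $U$, where its surface framing is $\rho_k$. Surgery along this framing adds a 2-handle along $K$ to each side of the frontier. Thus $Q_k$ is $H-\Int U$ with a 2-handle attached along $K$.

Let $\alpha\times\{1/2\}$ be the core of the half twisted band, extended to the cuffs. Then $U$ is also a regular neighborhood of this arc together with the same annuli. The rectangle $\alpha\times[0,1/2]$ meets $H-\Int U$ in a disk $D$, and cutting along $D$ leaves a collar of $P_+$. Because of the half twist, $K$ passes under the core of the band exactly once, so it meets $\bdd D$ in one point. The 2-handle therefore cancels the 1-handle dual to $D$, and $Q_k$ is homeomorphic to $P_+\times I$.

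In particular $\bdd Q_k-P_+$ is connected, so each of the three annuli joins $P_+$ to $P_-$, and $Q_k$ is a product. For $k=0$ two of the annuli are parallel to $\hat\Sigma_0$, and so run from $\bdd_b$ to $\bdd_c$. This proves (1). For $k=2$ two of the annuli are $A_b$ and $A_c$, so the cuffs are not permuted.

Next regard $H$ as the exterior of two vertical strings in $D^2\times I$, that is, of the rational tangle $1/0$. On the boundary sphere the curve $\bdd_a$ has slope $0$. It bounds a flat disk meeting each string once. The knot $K$ bounds the disk obtained from this one by a half twist along the arc joining the strings, and the framing given by that disk is $\rho_0$. Up to a reflection, $K$ is thus parallel to the curve of slope $1$. Surgery along $\rho_{\pm1}$ is a full twist on this curve, and changes $(1,0)$ to $(1,0)\pm2(1,1)$. So $H(\rho_1)$ and $H(\rho_{-1})$ are the exteriors of the tangles $1/2$ and $3/2$, in some order.

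To find the order, use the Wirtinger presentation. The group $\pi_1(H-K)$ is generated by $\pi_1(P_+)$ and one meridian. The blackboard longitude passes under $K$ once, so it contains this meridian exactly once. Hence $\pi_1(P_+)$ generates $\pi_1(H(\rho_1))$, and adding a 2-handle along $\bdd_a$ makes this group cyclic. For the tangle $3/2$, adding that 2-handle gives the trefoil exterior. Therefore $\rho_1$ gives the tangle $1/2$, which is a braid, and $Q_1$ is a product. The slope $\rho_{-1}$ gives the tangle $3/2$.

Identifying $P_-$ with $P_+$ closes up the tangle with two parallel strings and encircles them by a ring. For the tangle $3/2$ the result is the Montesinos link $K(1/2,-1/2,3/2)=K(1/2,1/2,1/2)$. This proves (4).

It remains to compute the twisting. Orient the cuffs so that $\bdd_a+\bdd_b+\bdd_c=0$. The group $H_1(H-K)$ is free on $\bdd_b,\bdd_c,\mu$, and the surface $\Sigma_0$ shows that $\rho_0=\pm(\bdd_b-\bdd_c)$. So for $k=1,2$ the classes $\bdd_b,\bdd_c$ are independent in $H_1(H(\rho_k))$, and
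$$k\mu=\pm(\bdd_b-\bdd_c).$$
Let $e$ be the seam from $\bdd_x$ to $\bdd_y$, and let $m$ be the algebraic intersection number of $K$ with $e\times[0,1]$. The boundary of this rectangle is homologous to $\pm m\mu$. Comparing it with the boundary of the disk in $Q_k$ determined by $e$, we get
$$t_x\bdd_x-t_y\bdd_y=\pm m\mu .$$
For the seam from $\bdd_b$ to $\bdd_c$ we have $|m|=2$, which gives $|t_c|=2/k$. For $k=1$ and the seam from $\bdd_a$ to $\bdd_b$ we have $|m|=1$, and the coefficient of $\bdd_c$ gives $|t_a|=1$. \qed

\medskip

In the next two lemmas the annuli $A_a,A_b,A_c$ are treated as cusps. Their cross sections are Euclidean annuli. We take the seams of $P_\pm$ to be geodesics, and by a {\it vertical arc\/} on $A_x$ we mean $p\times[0,1]$, where $p$ is an endpoint of a seam.

\begin{lemma} $H-K$ has a hyperbolic structure with $P_\pm$ totally geodesic, glued from two regular ideal octahedra. In each octahedron the poles belong to the cusps $K$ and $a$, and the other vertices belong alternately to $b$ and $c$. At size $1$ the following hold.

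(1) The annuli at $a,b,c$ have circumference $2$ and widths $1,2,2$. A vertical arc at $c$ has displacement $(\pm2,2)$, the first coordinate being along the cuff.

(2) The lattice of the cusp $K$ is generated by $\rho_0=(2,0)$ and $\mu=(-1,1)$.

(3) If $r$ is one of the slopes $(3,\pm1)$, $(1,\pm3)$, then identifying $P_-$ with $P_+$ in $H(r)$ gives the exterior of the $(2,2,2)$ pretzel link.
\end{lemma}

\proof Let $F$ be $H-K$ with $P_-$ and $P_+$ identified. In the tangle picture above, turn one string through a right angle about the arc joining the strings. The tangle becomes a single crossing, and $K$ and $\bdd_a$ become its two crossing circles. Double the ball and the strings, and push $\bdd_a$ into the second ball. This exhibits $F$ as the complement of a fully augmented link, namely the Borromean rings with a half twist added at each of the two crossing circles. The crossing disks are $\Sigma_0$ and $P$.

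We use the standard decomposition of such a complement; see [La2, Appendix] and [FP, Section 2]. It consists of two copies $O_1,O_2$ of a regular ideal octahedron, with faces colored black and white in checkerboard fashion. Let $R$ be the quarter turn about the polar axis. The white faces of $O_1$ are glued to those of $O_2$ by the identity. Because of the half twists, the black faces of $O_1$ are glued to those of $O_2$ by $R^2$. The north poles form the cusp $K$ and the south poles form the cusp $a$. The black faces at a pole form the corresponding crossing disk, and the meridian of a half twisted crossing circle is a diagonal of a cusp square.

The cusps $K,a,b,c$ are made of $2,2,4,4$ unit squares, and each boundary curve of a crossing disk has length 2. Cutting along $P$ gives the structure on $H-K$ and the widths in (1). On the cusp $K$ we have $\rho_0=(2,0)$, and the slope $\mu$ is one of the two diagonals $(\pm1,1)$.

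Exchanging $O_1$ and $O_2$ defines an orientation reversing isometry $\iota$ of $F$ which preserves $P$, $\Sigma_0$ and each cusp. It interchanges the two diagonals, so surgery on $K\subset H$ along the other diagonal also gives a product. That diagonal is $\rho_1$ or $\rho_{-1}$. It is not $\rho_{-1}$, since the exterior of the tangle $3/2$ is not a product. Hence $\iota(\mu)=\rho_1$, and (2) follows.

Let $(t,2)$ be the displacement of a vertical arc at $c$. The isometry $\iota$ carries the product structure of $H$ to that of $Q_1$. So the corresponding arc of $Q_1$ has displacement $(-t,2)$. By Lemma 3.1(2) the two arcs differ by two cuffs, each of length 2. Thus $|2t|=4$, which completes (1).

Finally, the map which is $R$ on $O_1$ and $R^{-1}$ on $O_2$ respects the gluing. It is an isometry of $F$ which rotates the cusp $K$ through a right angle. Together with $\iota$ it carries $\rho_{-1}=(3,-1)$ to each of the four slopes in (3). Now apply Lemma 3.1(4). \qed

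\medskip

The complement of the $(2,2,2)$ pretzel link is the ``magic manifold''. We recall its geometry from [Th, Section 6.8], [Ha] and [MP]. Put $\mathcal O=\mathbb Z[(1+\sqrt{-7})/2]$. The manifold is the quotient of $\mathbb H^3$ by a subgroup of $PGL_2(\mathcal O)$. The {\it Ford horoballs\/} are the horoball of height 1 at $\infty$ and the horoballs of diameter $1/|w|^2$ at the points $z/w$, for $z,w\in\mathcal O$ coprime. They have disjoint interiors, and the distance between two of them is the logarithm of a positive integer. They project to three cusp neighborhoods. Each cusp torus has area $\sqrt7$, and its unique shortest slope is the meridian, of length $\sqrt2$.

\begin{lemma} Let $r$ be one of $(3,\pm1)$, $(1,\pm3)$. Then $H(r)$ has a hyperbolic structure with $P_\pm$ totally geodesic. It has cusp neighborhoods with embedded disjoint interiors which meet $P_\pm$ only in neighborhoods of the punctures. The annulus at $x$ has circumference $\ell_x$ and width $\sqrt7/\ell_x$, where $\ell_x\geq\sqrt2$ and $\ell_x\ell_y\leq4$ for $x\neq y$.
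\end{lemma}

\proof By Lemma 3.2(3), $H(r)$ is the magic manifold cut along a pair of pants $P$ with one essential boundary curve on each cusp. Every essential simple closed curve in $P$ is parallel to a cuff, so $P$ is incompressible and may be taken totally geodesic. Use the Ford horoballs. Then $\ell_x\geq\sqrt2$, and the widths are as stated. Along a seam, the distance between the cusps $x$ and $y$ is $\log(4/\ell_x\ell_y)$. Hence $4/\ell_x\ell_y$ is a positive integer, which must be 1 or 2.

We must check that no other horoball cuts through $P$. If all three integers were 2, all three cuffs would be meridians. Then $P$ would extend to a sphere in $S^3$ meeting a link component exactly once, which is impossible. So there are $x,y$ with $\ell_x\ell_y=4$ and $\ell_x\leq2$. The two horoballs at the ends of a lift of this seam are tangent, and we move them to $\infty$ and $0$ by an element of $PGL_2(\mathcal O)$. A lift of $P$ is now the vertical plane over the line $\mathbb Rd$, where $d\in\mathcal O$ and $|d|=\ell_x\leq2$. If $z/w$ is not on this line, its distance from the line is
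$$\frac{|{\rm Im}(z\bar w\bar d)|}{|d|\,|w|^2}\ \geq\ \frac{\sqrt7}{4|w|^2}\ >\ \frac1{2|w|^2},$$
so the horoball at $z/w$ misses the plane. A horoball centered on the line meets the plane in a horodisk, which covers a neighborhood of a puncture of $P$. \qed

\section{Exceptional surgeries}

Fix an odd integer $q\geq7$, and choose slopes as in Lemma 2.2, with $\mu_u$ and $\mu_v$ of length greater than 12 at size 1. Let $V_x$ be the solid torus attached to the cusp $x$. Identify $H$ with a product neighborhood of $P$ in $M$. The knot of Section 3 then becomes a knot
$$K\subset H\subset M\subset M(\mu_a,\mu_b,\mu_c,\mu_u,\mu_v)=S^3$$
with meridian $\mu$. The slopes $\rho_0,\rho_1,\rho_2$ are consecutive integers. Orient $S^3$ so that they are $n-1,\,n,\,n+1$, in this order. We write $D^2(i,j)$ for a Seifert fibered space over the disk with two singular fibers, of orders $i$ and $j$.

\begin{thm} The knot $K$ is hyperbolic, and its exceptional slopes are exactly $n-1$ and $n+1$. More precisely:

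(1) $K(n-1)$ is the union of $D^2(2,q)$ and a hyperbolic manifold along an essential torus.

(2) $K(n+1)$ is the union of $D^2(2,2)$ and a hyperbolic manifold along an essential torus.

(3) $K(r)$ is hyperbolic for every other $r\neq1/0$, and in particular for $r=n$.

\noindent Different values of $q$ give different knots.
\end{thm}

\proof Let $G$ be $M$ cut along $P$. It is made of ten regular ideal tetrahedra. At size 1 its cusps $a,b,c$ are annuli of circumference 2 and width $\sqrt3$. Each manifold that we need to prove hyperbolic is obtained by gluing a piece from Section 3 to $G$ and then filling some cusps, and we apply the 6-Theorem.

The cusps $u$ and $v$ are the same in every case. We give them size $1/2$, so that $\mu_u$ and $\mu_v$ are longer than 6. Except in Case 2 we also give $b$ size $1/2$. Whenever $b$ is filled, the slope crosses the cuff $q$ times, so its length is at least $q\sqrt3/2>6$. The sizes at $a$ and $c$ are listed in Table 4.1, along with the lengths computed below. All these choices satisfy the hypotheses of Lemma 2.1.

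$$
\begin{array}{cccll}
\mbox{Case} & \mbox{size at } a & \mbox{size at } c & \mbox{length at } a & \mbox{length at } c\\
\hline
1 & 1.2 & 0.72 & >6.5 & >6.09\\
3 & 1.2 & 0.72 & >6.3 & >6.2\\
4 & 0.5 & 1.2 & \mbox{not filled} & >6.3\\
5 & 1.6 & 0.5 & \geq6.4 & \mbox{not filled}
\end{array}
$$
\centerline{Table 4.1 \qquad Cusp sizes and lengths of filling slopes}

\bigskip

By Lemma 3.2(2), exactly eight slopes on $K$ have length less than $\sqrt{20}$ at size 1. They are
$$\mu=(-1,1),\quad \rho_0=(2,0),\quad \rho_1=(1,1),\quad \rho_2=(0,2),\quad (3,\pm1),\quad (1,\pm3).$$

\medskip

Case 1. {\em The complement of $K$, and all slopes other than these eight.}

\medskip

The manifold $M-K$ is the union of $G$ and $H-K$. By Lemma 3.2 it is hyperbolic, and is made of ten tetrahedra and two octahedra. At size 1 the cusp $a$ has total width $1+\sqrt3$. The slope $\mu_a$ crosses the cuff twice, so its length is at least $2(1+\sqrt3)$. The slope $\mu_c$ acquires two vertical arcs, so it is the vector
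$$(0,2\sqrt3)+2(\pm2,2)=(\pm4,\ 4+2\sqrt3),$$
whose length exceeds $8.46$. This gives the first row of the table. Filling the five cusps of $M$, we conclude that $K$ is hyperbolic.

Now give the cusp $K$ size $1.35$. Lemma 2.1 still applies, because $1.35<\sqrt2$, edges join $K$ only to $b$ and $c$, and $1.35\cdot0.72<1$. Any slope $r$ other than the eight above has length at least $1.35\sqrt{20}>6$. Hence $K(r)$ is hyperbolic.

\medskip

Case 2. {\em $r=(3,\pm1)$ or $(1,\pm3)$.}

\medskip

Glue $G$ to the hyperbolic structure on $H(r)$ from Lemma 3.3. For $x=a,b,c$ extend the cusp neighborhood into $G$, where it has size $\ell_x/2$. These sizes are at most $\sqrt2$ and their pairwise products are at most 1. By Lemmas 2.1 and 3.3 we get cusp neighborhoods in $G\cup H(r)$ with embedded disjoint interiors. The total width at $x$ is
$$\frac{\sqrt7}{\ell_x}+\frac{\sqrt3\,\ell_x}{2}\ \geq\ 2\left(\frac{\sqrt{21}}2\right)^{1/2}=\ 84^{1/4}\ >\ 3.$$
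Each of $\mu_a,\mu_b,\mu_c$ crosses its cuff at least twice, and so is longer than 6. Hence $K(r)$ is hyperbolic.

\medskip

Case 3. {\em $r=\rho_1=n$.}

\medskip

By Lemma 3.1(2), $G\cup Q_1$ is homeomorphic to $M$. The homeomorphism is the identity on $G$, and changes a slope on the cusp $x$ by $|t_x|$ Dehn twists along the cuff. Therefore $K(n)$ is a filling of $M$, and its slopes at $a$ and $c$ are
$$\mu_a\pm2\bdd_a=(\pm4,2\sqrt3),\qquad \mu_c\pm4\bdd_c=(\pm8,2\sqrt3).$$
At size 1 these have lengths $\sqrt{28}$ and $\sqrt{76}$. With the sizes in the table all five slopes are longer than 6, so $K(n)$ is hyperbolic.

\medskip

Case 4. {\em $r=\rho_2=n+1$.}

\medskip

The boundary of the M\"obius band $\hat\Sigma_2$ wraps twice around $V_a$. So a regular neighborhood of $\hat\Sigma_2\cup V_a$ in $K(n+1)$ is $D^2(2,2)$. Its exterior $X$ is $G\cup Q_2$ with the cusps $b,c,u,v$ filled. By Lemma 3.1(3), $G\cup Q_2$ is homeomorphic to $M$, and the slope at $c$ becomes $\mu_c\pm2\bdd_c$. This has length $\sqrt{28}$ at size 1. By the table, $X$ is hyperbolic. The torus $\bdd X$ is incompressible on both sides, which proves (2).

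\medskip

Case 5. {\em $r=\rho_0=n-1$.}

\medskip

The boundary curves of the annulus $\hat\Sigma_0$ wrap $q$ times around $V_b$ and twice around $V_c$. So a regular neighborhood of $V_b\cup\hat\Sigma_0\cup V_c$ in $K(n-1)$ is $D^2(2,q)$. Its exterior $X'$ is $G\cup Q_0$ with the cusps $a,u,v$ filled.

By Lemma 3.1(1), $G\cup Q_0$ is obtained by cutting $M$ along $P$ and regluing by the orientation preserving isometry of $P$ which interchanges $\bdd_b$ and $\bdd_c$. It is again made of ten regular ideal tetrahedra, with $b$ and $c$ merged into one cusp. The isometry interchanges the two seams ending at $\bdd_a$, so it shifts this cuff by half its length. The lattice at $a$ is thus generated by $(2,0)$ and $(0,\sqrt3)$. The filling slope is primitive and crosses the cuff twice. Hence it is $(2j,2\sqrt3)$ with $j$ odd, and has length at least 4 at size 1. By the table, $X'$ is hyperbolic, and (1) follows as in Case 4.

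\medskip

Cases 1--3 prove (3). The number $q$ can be read from the torus decompositions of the two exceptional surgeries, so it is determined by $K$. \qed

\medskip

The conjecture of Ichihara and Mattman [IMt, Conjecture 2] concerns a hyperbolic knot with at least one exceptional slope. It asserts that there are boundary slopes $b_1\leq b_2$, each nonintegral or toroidal, with two properties. All exceptional slopes lie in $[\lfloor b_1\rfloor,\lceil b_2\rceil]$, and every integer $m$ with $\lceil b_1\rceil\leq m\leq\lfloor b_2\rfloor$ is exceptional.

\begin{cor} Teragaito's conjecture and the above conjecture of Ichihara and Mattman both fail for infinitely many hyperbolic knots in $S^3$.
\end{cor}

\proof The first statement is immediate from Theorem 4.1. For the second, if $[\lfloor b_1\rfloor,\lceil b_2\rceil]$ contains $n-1$ and $n+1$, then $\lceil b_1\rceil\leq n\leq\lfloor b_2\rfloor$. But $n$ is not exceptional. \qed

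\section{Some questions}

Both exceptional slopes in Theorem 4.1 are toroidal, and hence are boundary slopes. Our knots are therefore consistent with the first conjecture in [IMt], originally a question of Motegi, that all exceptional slopes lie between two boundary slopes. They have no Seifert fibered surgery, so they say nothing about Gordon's conjecture that such surgeries are integral. It is possible that the pattern seen in [Wu2] persists whenever a Seifert fibered surgery is present.

\begin{qtn} If a hyperbolic knot in $S^3$ has a nontrivial Seifert fibered surgery, must its integral exceptional slopes be consecutive?
\end{qtn}

The gap in our examples consists of a single integer, because the checkerboard slopes of a diagram with one crossing differ by 2.

\begin{qtn} Is there a hyperbolic knot in $S^3$ with two integral exceptional slopes which are separated by two or more integral hyperbolic slopes?
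\end{qtn}

\begin{thebibliography}{MPR}
{\small

\bibitem[Ad]{Ad} C.\ Adams, {\em Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 287} (1985), 645--656.

\bibitem[Ag]{Ag} I.\ Agol, {\em Bounds on exceptional Dehn filling}, Geom.\ Topol.\ {\bf 4} (2000), 431--449.

\bibitem[BW]{BW} M.\ Brittenham and Y-Q.\ Wu, {\em The classification of exceptional Dehn surgeries on 2-bridge knots}, Comm.\ Anal.\ Geom.\ {\bf 9} (2001), 97--113.

\bibitem[Du]{Du} N.\ Dunfield, {\em A census of exceptional Dehn fillings}, arXiv:1812.11940.

\bibitem[DT]{DT} N.\ Dunfield and W.\ Thurston, {\em The virtual Haken conjecture: experiments and examples}, Geom.\ Topol.\ {\bf 7} (2003), 399--441.

\bibitem[EO]{EO} M.\ Eudave-Mu\~noz and M.\ Ozawa, {\em Characterization of 3-punctured spheres in non-hyperbolic link exteriors}, arXiv:1805.12523.

\bibitem[FP]{FP} D.\ Futer and J.\ Purcell, {\em Links with no exceptional surgeries}, Comment.\ Math.\ Helv.\ {\bf 82} (2007), 629--664.

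\bibitem[GL]{GL} C.\ Gordon and J.\ Luecke, {\em Non-integral toroidal Dehn surgeries}, Comm.\ Anal.\ Geom.\ {\bf 12} (2004), 417--485.

\bibitem[Ha]{Ha} A.\ Hatcher, {\em Hyperbolic structures of arithmetic type on some link complements}, J.\ London Math.\ Soc.\ (2) {\bf 27} (1983), 345--355.

\bibitem[IMs]{IMs} K.\ Ichihara and H.\ Masai, {\em Exceptional surgeries on alternating knots}, Comm.\ Anal.\ Geom.\ {\bf 24} (2016), 337--377.

\bibitem[IMt]{IMt} K.\ Ichihara and T.\ Mattman, {\em Boundary slopes (nearly) bound exceptional slopes}, arXiv:2309.09918.

\bibitem[La1]{La1} M.\ Lackenby, {\em Word hyperbolic Dehn surgery}, Invent.\ Math.\ {\bf 140} (2000), 243--282.

\bibitem[La2]{La2} ------, {\em The volume of hyperbolic alternating link complements}, with an appendix by I.\ Agol and D.\ Thurston, Proc.\ London Math.\ Soc.\ {\bf 88} (2004), 204--224.

\bibitem[LM]{LM} M.\ Lackenby and R.\ Meyerhoff, {\em The maximal number of exceptional Dehn surgeries}, Invent.\ Math.\ {\bf 191} (2013), 341--382.

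\bibitem[MP]{MP} B.\ Martelli and C.\ Petronio, {\em Dehn filling of the ``magic'' 3-manifold}, Comm.\ Anal.\ Geom.\ {\bf 14} (2006), 969--1026.

\bibitem[MPR]{MPR} B.\ Martelli, C.\ Petronio and F.\ Roukema, {\em Exceptional Dehn surgery on the minimally twisted five-chain link}, Comm.\ Anal.\ Geom.\ {\bf 22} (2014), 689--735.

\bibitem[Me]{Me} J.\ Meier, {\em Small Seifert fibered surgery on hyperbolic pretzel knots}, Algebr.\ Geom.\ Topol.\ {\bf 14} (2014), 439--487.

\bibitem[Ni]{Ni} Y.\ Ni, {\em Dehn surgeries on knots in product manifolds}, J.\ Topol.\ {\bf 4} (2011), 799--816.

\bibitem[Th]{Th} W.\ Thurston, {\em The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[VS]{VS} L.\ Valdez-S\'anchez, {\em Incompressible planar surfaces in hyperbolic link exteriors in the 3-sphere}, arXiv:2606.04201.

\bibitem[Wu1]{Wu1} Y-Q.\ Wu, {\em The classification of toroidal Dehn surgeries on Montesinos knots}, Comm.\ Anal.\ Geom.\ {\bf 19} (2011), 305--345.

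\bibitem[Wu2]{Wu2} ------, {\em Seifert fibered surgery on Montesinos knots}, arXiv:1207.0154.

}
\end{thebibliography}

\end{document}
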